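\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\cS{{\mathcal S}}
\def\e{\mathbf{e}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{\bf An elementary evaluation of Stechkin's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_n(a,q):=\sum_{x\bmod q}\e(ax^n/q)$. Banks and Shparlinski showed
that the least constant $A$ such that $|S_n(a,q)|\le A\,q^{1-1/n}$ whenever
$\gcd(a,q)=1$ is $4.709236\ldots$\,. Their proof uses an explicit form of
Stepanov's method, bounds for sphere packings, and a large machine
computation. We give a proof whose main tools are the Cauchy--Davenport
theorem and Hadamard's inequality. The numerical work that remains can be
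done with a calculator, and no Gauss sum of modulus above $109$ is evaluated
directly.
\end{abstract}

\section{Introduction}

Write $\e(y):=\exp(2\pi iy)$. For $n\ge 2$ and $q\ge 1$ we consider the Gauss
sums and their maxima
$$
S_n(a,q):=\sum_{x\bmod q}\e(ax^n/q),\qquad
G_n(q):=\max_{\gcd(a,q)=1}\bigl|S_n(a,q)\bigr|,
$$
and we put
$$
A(n):=\sup_{q\ge 2}\,G_n(q)/q^{1-1/n}.
$$
Stechkin~\cite{Ste} conjectured that $A(n)$ is bounded, and this was
confirmed by Shparlinski~\cite{Shp}. Konyagin and
Shparlinski~\cite[Theorem~6.7]{KoSh} later obtained
\begin{equation}
\label{eq:KoSh}
A(n)=1+O\bigl(n^{-1}\tau(n)\log n\bigr),
\end{equation}
where $\tau(n)$ counts the divisors of $n$. The largest value of $A(n)$,
known as \emph{Stechkin's constant}, was found by Banks and
Shparlinski~\cite{BaSh}. Our purpose is to give a simpler proof of their
theorem.

\begin{theorem}[Banks and Shparlinski]
\label{thm:main}
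If $n\ge 2$ and $n\ne 6$, then $A(n)<4.7$, while
$$
A(6)=\frac{\bigl|S_6(4787,4606056)\bigr|}{4606056^{\,5/6}}=4.709236\ldots\,.
$$
Hence $|S_n(a,q)|\le A(6)\,q^{1-1/n}$ whenever $n,q\ge2$ and $\gcd(a,q)=1$,
and the constant is best possible.
\end{theorem}

A standard reduction leaves the problem of controlling the primes $p$ with
$G_n(p)>p^{1-1/n}$. Let $t$ be the number of nonzero $n$-th powers modulo
such a prime. It is shown in~\cite{BaSh} that $t\le172$ if $n\ge2000$. The
argument combines the bound of Cochrane and Pinner~\cite{CoPi}, estimates
for Hermite's constants that rest on work of Cohn and Elkies~\cite{CoEl},
and a search through the primes up to $8.5\times10^6$. The proof is then
completed by examining every $n<456000$ and computing $85112$ values
$G_d(p)$.

Here we show that $t\in\{1,2,3,4,6\}$ as soon as $n\ge60$
(Proposition~\ref{prop:five}). This follows from two short estimates. The
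first handles large $t$ by means of Parseval's identity, the
Cauchy--Davenport theorem and a lemma of Yudin~\cite{Yud}. This way of
producing many large Fourier coefficients from one is known; see Konyagin
and Lev~\cite{KoLe} and Lev~\cite{Lev}. The second handles small $t$. It is a
variant of Konyagin's lower bound for the mean square of the elements of a
coset (see~\cite[Chapter~4]{KoSh}), which is also used in~\cite{BaSh}. We
replace the geometry of numbers by a single Hankel determinant, a device
familiar from Pisot's theorem on powers modulo one (see~\cite{Sal}). The
constants obtained in this way are good enough to treat $n<60$ as well, with
the help of thirty values $G_n(q)$ with $q\le109$. That last step is still a
finite verification, consisting of several hundred evaluations of one
elementary formula, and its outcome is tabulated in \S\ref{sec:numerical}. No
result or numerical value from~\cite{BaSh} is assumed.

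\section{Proof of Theorem~\ref{thm:main}}

\subsection{Theoretical results}

Throughout, $p$ is a prime, $v_p$ is the $p$-adic valuation, $\varphi$ is
Euler's function, and $\|y\|$ is the distance from $y$ to the nearest
integer. Put $\gamma:=1+v_p(2n)$ if $p\mid n$, and $\gamma:=1$ otherwise. We
define
$$
w_n(p):=\log\max_{0\le l\le\gamma}\frac{G_n(p^l)^n}{p^{l(n-1)}},
\qquad\text{so that}\qquad 0\le w_n(p)\le\gamma\log p .
$$
The following reduction is classical.

\begin{lemma}
\label{lem:local}
We have $n\log A(n)\le\sum_p w_n(p)$.
\end{lemma}

\begin{proof}
For coprime $q_1,q_2$ the Chinese remainder theorem gives
\begin{equation}
\label{eq:crt}
S_n(a_1q_2+a_2q_1,q_1q_2)=S_n(a_1,q_1)\,S_n(a_2,q_2),
\end{equation}
so $G_n$ is multiplicative. If $p\nmid a$ and $l>\gamma$, then $S_n(a,p^l)$
equals $p^{l-1}$ for $l\le n$ and $p^{n-1}S_n(a,p^{l-n})$ for $l>n$;
see~\cite[Lemma~4.4]{Vau}. Thus for $l>\gamma$ the ratio
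$G_n(p^l)^n/p^{l(n-1)}$ is either at most $1$ or equal to its value at $l-n$.
\end{proof}

Since $G_n(2)=0$, we have $w_n(2)=0$ for odd $n$. For an odd prime
$p\nmid n$ we use the notation
$$
d:=\gcd(n,p-1),\qquad t:=(p-1)/d,\qquad \rho:=G_n(p)/p,
$$
and
$$
(m,\nu):=\begin{cases}(t/2,\,2)&\text{if $t$ is even},\\
(t,\,t)&\text{if $t$ is odd}.\end{cases}
$$
Let $H$ be the subgroup of $\F_p^*$ of order $t$. Then $H\cup(-H)$ has $2m$
elements, and
\begin{equation}
\label{eq:period}
S_n(a,p)=1+d\sum_{h\in H}\e(ah/p).
\end{equation}

\begin{lemma}
\label{lem:large}
The following bounds hold.
\begin{itemize}
\item[\rm(i)] $\rho^2\le(d-1)^2/p$.
\item[\rm(ii)] If $t$ is odd, then $\rho^2\le d(d-1)/(2p)$.
\item[\rm(iii)] If $t\ge4$, then $\rho<\cos(\pi/M)$, where
$M:=2+\lceil 2d/m\rceil$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the classical bound~\cite[Lemma~4.3]{Vau}. Put
$\sigma(a):=S_n(a,p)/p$. The congruence $x^n\equiv y^n\pmod p$ has
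$1+d(p-1)$ solutions, so Parseval's identity gives
\begin{equation}
\label{eq:parseval}
\sum_{a\in\F_p^*}|\sigma(a)|^2=(d-1)(p-1)/p .
\end{equation}
Choose $b\ne0$ with $|\sigma(b)|=\rho$. Then $|\sigma|=\rho$ at the $2m$
points of $\pm bH$, which proves (ii). (This observation is not new;
compare~\cite{MVW}.)

For (iii), note that $\sigma(a-a')$ is the inner product of the unit vectors
$p^{-1/2}(\e(ax^n/p))_x$ and $p^{-1/2}(\e(a'x^n/p))_x$. Angles between complex
lines satisfy the triangle inequality, so the function
$a\mapsto\arccos|\sigma(a)|$ is subadditive; this is Yudin's lemma. Suppose
that $\rho\ge\cos(\pi/M)$. Let $\cB_k$ be the set of sums of $k$ elements of
$\{0\}\cup\pm bH$, and let $K$ be the largest integer less than $M/2$. Then
$$
|\sigma(a)|\ge\cos(k\pi/M)\qquad(a\in\cB_k,\ 1\le k\le K).
$$
We have $2Km\le p-1$. This is clear if $K=1$; otherwise $M\ge5$, and
$2Km\le2(M-3)m<4d\le p-1$. The Cauchy--Davenport inequality
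$|X+Y|\ge\min\{p,|X|+|Y|-1\}$ now shows that $\cB_k$ has at least $2km$
nonzero elements for $k\le K$. Choosing $2m$ new ones for each $k$ in turn,
we find that the left side of~\eqref{eq:parseval} is at least
$$
2m\sum_{k=1}^K\cos^2(k\pi/M)=\frac{m(M-2)}2\ge d,
$$
which is impossible.
\end{proof}

For $Q>1$, the function $R\mapsto R^{-1}Q^{-2/R}$ first increases and then
decreases on $(0,\infty)$. Its minimum over a closed interval is therefore
attained at an endpoint. For $t\ge2$ and real $x\ge1$ we put
$$
V(t,x):=\min_{\varphi(t)\le R\le m}R^{-1}(\nu x)^{-2/R}
=\min_{R\in\{\varphi(t),\,m\}}R^{-1}(\nu x)^{-2/R}.
$$

\begin{lemma}
\label{lem:hankel}
Let $t\ge2$, $p\nmid b$ and $\alpha\in\R$, and assume that $2\alpha\in\Z$ if
$t$ is even. Then
$$
\frac1t\sum_{h\in H}\|bh/p-\alpha\|^2\ge V(t,p).
$$
\end{lemma}

\begin{proof}
Let $g$ be an integer of order $t$ modulo $p$. Choose a sequence
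$(y_j)_{j\ge0}$ of period $t$ with $y_j\equiv bg^j/p-\alpha\pmod1$ and
$|y_j|\le\frac12$, and let $(z_j)$ be obtained from it by subtracting its
mean. This does not increase the mean square, and
$$
z_j\equiv bg^j/p+\beta\pmod 1
$$
for some real $\beta$. We claim that $\nu\beta\in\Z$. For odd $t$ this follows
on summing over a period. For even $t$ we have $g^m\equiv-1\pmod p$ and
$|y_j|\ne\frac12$, so $y_{j+m}=-y_j$; hence $z_j=y_j$ and
$\beta\equiv-\alpha\pmod 1$.

Expand $z_j=\sum_{\zeta\in\cS}c_\zeta\zeta^j$, where $\cS$ is a set of $t$-th
roots of unity and every $c_\zeta$ is nonzero, and put $R:=|\cS|$. Then
$R\le m$, since for even $t$ only roots of $X^m+1$ occur. Moreover, $\cS$
contains all primitive $t$-th roots of unity. For otherwise the polynomial
$$
F(X):=\sum_{j=0}^{t-1}p(z_j-\beta)X^j\in\Z[X]
$$
would vanish at one of them, and so be divisible by the $t$-th cyclotomic
polynomial. The latter vanishes at $g^{-1}$ modulo $p$, whereas
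$F(g^{-1})\equiv tb\not\equiv0\pmod p$. Thus $\varphi(t)\le R\le m$.

Consider the matrix $Z:=(z_{i+j})_{0\le i,j<R}$. It is the sum of an integer
matrix and the multiples, by $b/p$ and by $\beta$, of two integer matrices of
rank one. Its determinant is therefore an integer polynomial of degree at
most one in each of $b/p$ and $\beta$, so that $\nu p\det Z\in\Z$. On the
other hand, $Z=T\operatorname{diag}(c_\zeta)\,T^{\mathsf T}$ with the
Vandermonde matrix $T:=(\zeta^i)_{0\le i<R,\,\zeta\in\cS}$, so $\det Z\ne0$.
Hadamard's inequality gives $|\det T|^2\le R^R$. By the inequality of the
arithmetic and geometric means and Parseval's identity,
$$
\frac1{\nu p}\le|\det Z|\le R^R\prod_{\zeta\in\cS}|c_\zeta|
\le\biggl(R\sum_{\zeta\in\cS}|c_\zeta|^2\biggr)^{R/2}
=\biggl(\frac Rt\sum_{j=0}^{t-1}z_j^2\biggr)^{R/2},
$$
and the lemma follows.
\end{proof}

To pass to Gauss sums, define
$$
\Psi(u):=\max\bigl\{10u,\ 1-\cos(2\pi\sqrt u)\bigr\},\qquad
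s(t,x):=\frac{\Psi\bigl(mV(t,x)\bigr)}m .
$$
The function $(1-\cos2\pi y)/y^2$ decreases on $(0,\frac12]$, and
$\Psi(u)=10u$ for $u\ge\frac15$. Hence $\Psi(u)$ is increasing and
$\Psi(u)/u$ is nonincreasing.

\begin{proposition}
\label{prop:gap}
If $t\ge2$, then $\rho\le1-(1-1/p)\,s(t,p)$.
\end{proposition}

\begin{proof}
Let $p\nmid b$, and write $\eta:=\sum_{h\in H}\e(bh/p)=|\eta|\,\e(\alpha)$. If
$t$ is even, then $\eta$ is real and we take $2\alpha\in\Z$. With $y_j$ as in
the previous proof,
$$
m\bigl(1-|\eta|/t\bigr)=\Delta:=\sum_{j=0}^{m-1}(1-\cos2\pi y_j).
$$
By~\eqref{eq:period} it suffices to show that $\Delta\ge\Psi(u)$, where
$u:=mV(t,p)$. Lemma~\ref{lem:hankel}, applied to $(b,\alpha)$ and to
$(2b,2\alpha)$, gives
$$
\sum_{j=0}^{m-1}y_j^2\ge u,\qquad \sum_{j=0}^{m-1}\|2y_j\|^2\ge u .
$$
Now $1-\cos2\pi y\ge8\|y\|^2+2\|2y\|^2$ for all $y$. Indeed, for
$0\le y\le\frac14$ the right side is $16y^2$, and for $y=\frac14+z$ with
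$0\le z\le\frac14$ it is $1+16z^2\le1+4z\le1+\sin2\pi z$. Therefore
$\Delta\ge10u$.

It remains to prove that $\Delta\ge1-\cos(2\pi\sqrt u)$ when $u<\frac15$. This
is clear if $y_j^2\ge u$ for some $j$. If not, we sum the inequalities
$1-\cos2\pi y_j\ge(y_j^2/u)\bigl(1-\cos(2\pi\sqrt u)\bigr)$.
\end{proof}

\begin{proposition}
\label{prop:five}
Let $n\ge60$, $p\nmid n$ and $w_n(p)>0$. Then $t\in\{1,2,3,4,6\}$.
\end{proposition}

\begin{proof}
Suppose instead that $\varphi(t)\ge4$, and put $\ell:=\log n$. By hypothesis
$\rho>p^{-1/n}$, so Lemma~\ref{lem:large}(i) yields
$$
\frac{\log p}n<\frac{2\ell}{n-2}<0.142<-\log\cos\frac\pi6 .
$$
Thus $M\ge7$ in Lemma~\ref{lem:large}(iii), that is, $2m<d\le n$. Since
$p=dt+1$, it follows that
$$
50\le2mt<p<n^2,\qquad \nu p\le Q:=n^3/4 .
$$
In particular, Proposition~\ref{prop:gap} gives
\begin{equation}
\label{eq:bad}
0.98\,n\,s(t,p)<\log p<2\ell .
\end{equation}

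We next observe that $m<2.8\,n/\ell$. Otherwise $M<3+5\ell/7$, and from
$$
\exp(-2\ell/n)<\rho<\cos(\pi/M)\le\exp\bigl(-\pi^2/(2M^2)\bigr)
$$
we get $\pi^2<4\ell(3+5\ell/7)^2/n$. But the right side is less than $9.6$ at
$n=60$ and decreases thereafter.

Assume first that $\varphi(t)\ge14$. Then $V(t,p)$ is at least the minimum of
$R^{-1}Q^{-2/R}$ over $14\le R\le2.8\,n/\ell$. As $s\ge10V$, we obtain
$$
\frac{0.98\,n\,s(t,p)}{2\ell}\ge
\min\biggl\{\frac{0.35\,n}{\ell\,Q^{1/7}},\
1.75\exp\Bigl(-\frac{5\ell\log Q}{7n}\Bigr)\biggr\}.
$$
Both expressions increase for $n\ge60$, and at $n=60$ they exceed $1.08$ and
$1.02$, respectively. This contradicts~\eqref{eq:bad}.

There remain the $21$ values of $t$ with $4\le\varphi(t)\le12$, namely
$$
5,\ 7,\ 8,\ \ldots,\ 16,\ 18,\ 20,\ 21,\ 22,\ 24,\ 26,\ 28,\ 30,\ 36,\ 42 .
$$
Since $s(t,x)$ decreases with $x$ and $p\le nt+1$, we infer
from~\eqref{eq:bad} that
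\begin{equation}
\label{eq:bad2}
0.98\,n\,s(t,nt+1)<\log(nt+1).
\end{equation}
As $\varphi(t)\ge4$, the function $x^{1/2}V(t,x)$ is nondecreasing, and hence
so is $x^{1/2}s(t,x)$. The ratio of the left side of~\eqref{eq:bad2} to the
right side therefore increases with $n$, and it suffices to
refute~\eqref{eq:bad2} for $n=60$. For $t=5,10,12,15$ the left side then
exceeds $6.7$, $7.4$, $6.6$, $7.3$, while the right side is less than $5.8$,
$6.4$, $6.6$, $6.9$, respectively. For the other values of $t$ the left side
exceeds $8$, and the right side is at most $\log2521<8$.
\end{proof}

\begin{proposition}
\label{prop:big}
For every $n\ge60$ we have $A(n)<4.7$.
\end{proposition}

\begin{proof}
By the Chebyshev--Erd\H os bound $\prod_{p\le x}p\le4^{x-1}$ $(x\ge2)$, the
sum of $\log p$ over $p\le n/2+1$ is at most $n\log2$. The sum of
$(\gamma-1)\log p$ over all primes is at most $\log2n$.

Let $p>n/2+1$, $p\nmid n$ and $w_n(p)>0$. With $k:=n/d$ we have $p=nt/k+1$,
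where
\begin{equation}
\label{eq:pairs}
t\in\{1,2,3,4,6\},\qquad 1\le k<2t,\qquad\gcd(k,t)=1 .
\end{equation}
If $t\ge3$, then $V(t,p)=1/(2\nu p)$, $\nu t\le12$ and $p\ge37$, so
Proposition~\ref{prop:gap} gives
$$
w_n(p)\le\log p-\frac{5k}{\nu t}\Bigl(1-\frac1p\Bigr)^2\le\log p-0.39k .
$$
Put $c_1=c_2:=0$ and $c_3=c_4=c_6:=0.39$. Lemma~\ref{lem:local} now shows that
$$
n\log A(n)\le n\log2+\log2n+\sum_{t,k}\max\bigl\{0,\ \log(nt/k+1)-c_tk\bigr\},
$$
the sum being over the fifteen pairs~\eqref{eq:pairs}. (A prime $p>n/2+1$
that divides $n$ equals $n$. In that case $n+1$ is composite, and $\log p$ is
covered by the term $t=k=1$.)

At $n=60$, grouping the terms by $t$, we find that the right side is less
than
$$
46.38+4.12+8.51+12.47+11.10+9.07=91.65<60\log4.7 .
$$
As a function of real $n\ge60$ it has slope at most $\log2+16/60<\log4.7$,
and the result follows.
\end{proof}

\subsection{Numerical methods}
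\label{sec:numerical}

It remains to treat $n<60$. Lemmas~\ref{lem:local} and~\ref{lem:large}(i)
give $A(2)\le2^{3/2}$, so let $n\ge3$. For an odd prime $p\nmid n$, let $B$ be
the least of those bounds
$$
\frac{d-1}{\sqrt p},\qquad
\sqrt{\frac{d(d-1)}{2p}}\quad(t\text{ odd}),\qquad
1-\Bigl(1-\frac1p\Bigr)s(t,p)\quad(t\ge2)
$$
for $\rho$ which apply. Then
\begin{equation}
\label{eq:W}
w_n(p)\le W_n(p):=\begin{cases}
\gamma\log p&\text{if }p\mid n,\\
\log\max\{1,\,pB^n\}&\text{if }p\nmid 2n,\\
0&\text{if $p=2$ and $n$ is odd}.
\end{cases}
\end{equation}
For $p\nmid n$ we have $W_n(p)=0$ unless $p<(d-1)^{2n/(n-2)}$, so only primes
below $4500$ are involved. For example, if $n=12$ and $p=97$, then $t=8$,
$m=4$ and $mV(t,p)=194^{-1/2}$, whence $B=0.7247\ldots$ and
$W_{12}(97)=0.711\ldots$\,.

For a few small primes we need $w_n(p)$ itself. The required values of
$G_n(q)$ are listed in Table~\ref{tab:direct}. Each is found by evaluating
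$S_n(a,q)$ for one $a$ in every coset of the $n$-th powers in $(\Z/q\Z)^*$.
We also use the facts that $G_n(p)$ depends only on $p$ and $d$, that
$G_p(p)=0$, that $G_{12}(9)=G_6(9)$, and that for even $n\ge4$ one has
$G_n(3)=\sqrt3$, $G_n(4)=\sqrt8$ and $G_n(8)=G_6(8)$.

\begin{table}[H]
\centering\small
\begin{tabular}{|rrrl||rrrl||rrrl|}
\hline
$n$&$q$&$a$&$G_n(q)$&$n$&$q$&$a$&$G_n(q)$&$n$&$q$&$a$&$G_n(q)$\\
\hline
3&7&1&4.741   &6&7&1&6.669    &6&97&19&40.56\\
3&9&1&7.596   &6&8&1&7.391    &6&109&11&40.42\\
3&13&4&6.953  &6&9&1&8.519    &7&49&3&38.454\\
3&19&2&8.521  &6&13&1&11.625  &9&37&15&30.315\\
4&5&1&4.413   &6&19&6&13.621  &9&73&18&42.10\\
4&13&2&7.787  &6&31&1&16.80   &10&61&4&48.736\\
4&17&6&10.623 &6&37&3&25.287  &10&71&5&35.65\\
4&29&1&11.868 &6&43&9&21.36   &10&101&26&51.46\\
5&11&1&9.413  &6&61&10&29.55  &12&37&9&31.372\\
5&25&3&17.648 &6&73&1&28.49   &12&73&1&60.595\\
\hline
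\end{tabular}
\caption{Rounded values of $G_n(q)$, with a maximizing residue $a$}
\label{tab:direct}
\end{table}

\paragraph{The exponent $6$.}
By parts (i) and (ii) of Lemma~\ref{lem:large}, a prime $p>3$ with $w_6(p)>0$
has $d=6$ and $p<125$, and it has $p<59$ if $t$ is odd. This leaves
$$
7,\ 13,\ 19,\ 31,\ 37,\ 43,\ 61,\ 73,\ 97,\ 109 .
$$
By Table~\ref{tab:direct}, only $7$, $13$, $19$ and $37$ satisfy
$G_6(p)>p^{5/6}$, and the maxima defining $w_6(2)$ and $w_6(3)$ are attained
at the moduli $8$ and $9$. Hence $A(6)=G_6(\hat q)/\hat q^{\,5/6}$ with
$\hat q:=8\cdot9\cdot7\cdot13\cdot19\cdot37=4606056$. In the identity
$$
\frac{4787}{\hat q}=-\frac18+\frac19-\frac17-\frac1{13}+\frac6{19}-\frac3{37}
$$
each numerator is, up to sign, a maximizing residue from
Table~\ref{tab:direct}. By~\eqref{eq:crt}, therefore,
\begin{align*}
G_6(\hat q)=\bigl|S_6(4787,\hat q)\bigr|
={}&\bigl|4+4\e(\tfrac18)\bigr|\,\bigl|3+6\e(\tfrac19)\bigr|\,
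\bigl|1+6\e(\tfrac17)\bigr|\,\bigl(1+12\cos\tfrac{2\pi}{13}\bigr)\\
&\times\bigl|1+6\bigl(\e(\tfrac4{19})+\e(\tfrac6{19})+\e(\tfrac9{19})\bigr)\bigr|\\
&\times\bigl(1+12\bigl(\cos\tfrac{6\pi}{37}+\cos\tfrac{8\pi}{37}
+\cos\tfrac{14\pi}{37}\bigr)\bigr).
\end{align*}
This determines $A(6)=4.709236\ldots$ exactly.

\paragraph{The exponents $3$, $4$, $5$, $7$, $8$, $9$, $10$, $12$ and $18$.}
Table~\ref{tab:small} lists every prime with $W_n(p)>0$, followed in
parentheses by an upper bound for $w_n(p)$. For starred primes the bound comes
from Table~\ref{tab:direct}, and for the others from~\eqref{eq:W}. Each total
is less than $n\log4.7$, so $A(n)<4.7$ by Lemma~\ref{lem:local}.

\begin{table}[H]
\centering\small
\begin{tabular}{|r|p{10cm}|r|r|}
\hline
$n$&primes and bounds&total&$n\log4.7$\\
\hline
3&3*~(1.69), 7*~(0.78), 13*~(0.69), 19*~(0.54), 31~(0.37), 37~(0.28),
43~(0.20), 61~(0.03)&4.58&$4.64\ldots$\\
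\hline
4&2~(2.78), 5*~(1.11), 13*~(0.52), 17*~(0.96), 29*~(0), 41~(0.69),
73~(0.11)&6.17&$6.19\ldots$\\
\hline
5&5*~(1.48), 11*~(1.62), 31~(1.79), 41~(1.37), 61~(0.77), 71~(0.54),
101~(0.01)&7.58&$7.73\ldots$\\
\hline
7&7*~(2.20), 29~(2.19), 43~(2.98), 71~(1.89), 113~(0.73),
127~(0.44)&10.43&$10.83\ldots$\\
\hline
8&2~(3.47), 5*~(0.61), 17~(2.71), 41~(1.42), 73~(0.46), 97~(1.85),
113~(1.39)&11.91&$12.38\ldots$\\
\hline
9&3~(3.30), 19~(2.83), 37*~(1.82), 73*~(0), 109~(2.30), 127~(1.77),
163~(0.89), 181~(0.53), 199~(0.19)&13.63&$13.92\ldots$\\
\hline
10&2*~(1.29), 5~(3.22), 11~(2.40), 31~(2.41), 41~(2.52), 61*~(1.87),
71*~(0), 101*~(0), 181~(1.18), 241~(0.04)&14.93&$15.47\ldots$\\
\hline
12&2~(2.78), 3*~(1.54), 5*~(0.12), 7*~(1.37), 13~(2.57), 19*~(0),
37*~(1.64), 61~(1.16), 73*~(2.06), 97~(0.72), 109~(1.69), 193~(1.32),
241~(1.36), 313~(0.05)&18.38&$18.57\ldots$\\
\hline
18&2*~(0.66), 3~(3.30), 7*~(1.08), 13*~(0.56), 19~(2.95), 37~(3.55),
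73~(3.08), 109~(3.89), 127~(0.29), 163~(1.47), 181~(1.03), 199~(0.97),
271~(0.46), 397~(0.51), 433~(1.37), 541~(0.66),
577~(0.14)&25.97&$27.85\ldots$\\
\hline
\end{tabular}
\caption{Upper bounds for $w_n(p)$}
\label{tab:small}
\end{table}

\paragraph{The other exponents below $60$.}
Here~\eqref{eq:W} suffices by itself. Table~\ref{tab:rest} lists the primes
$p\nmid n$ with $W_n(p)>0$. It also gives an integer $U\ge\sum_pW_n(p)$, where
the sum includes the prime divisors of $n$.

\begin{table}[H]
\centering\footnotesize
\begin{tabular}{|r|p{6.6cm}|r||r|p{4.7cm}|r|}
\hline
$n$&primes&$U$&$n$&primes&$U$\\
\hline
11&23, 67, 89, 199&14&37&149, 223&16\\
13&53, 79, 131, 157, 313&16&38&229, 457, 571&15\\
14&29, 43, 71, 113, 127, 197, 281, 337&20&39&53, 79, 157&16\\
15&11, 31, 61, 151, 181, 211, 241, 271, 331, 421&22&40&11, 17, 41, 61, 241, 601&23\\
16&5, 17, 97, 113, 193, 257, 353, 449&17&41&83&12\\
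17&103, 137, 239, 307, 409, 443&15&42&13, 29, 43, 127, 631&21\\
19&191, 229, 419, 457, 571&12&43&173&12\\
20&11, 31, 41, 61, 101, 181, 241, 281, 401, 521, 601, 641&23&44&5, 23, 67, 89, 661&20\\
21&43, 127, 211, 379, 421, 547, 631, 673&19&45&11, 19, 31, 61, 181, 271, 541&23\\
22&23, 67, 89, 199, 331, 397, 661&22&46&47, 139, 277, 691&22\\
23&47, 139, 277, 461, 691, 829&18&47&283&13\\
24&5, 7, 13, 17, 37, 73, 97, 241, 313, 409, 433, 457, 577&25&48&5, 7, 13, 17, 73, 97, 193&27\\
25&11, 101, 151, 251, 601, 751&16&49&197&10\\
26&53, 79, 131, 157, 313, 443&21&50&11, 61, 101, 151&18\\
27&19, 37, 109, 163, 271, 487, 811&17&51&103, 307&18\\
28&5, 29, 43, 113, 281, 337, 421, 673&21&52&5, 53, 79, 157, 313&25\\
29&59, 349, 523&12&53&107&13\\
30&7, 11, 13, 31, 41, 61, 151, 181, 271, 631&27&54&7, 13, 19, 37, 73, 109, 163&26\\
31&311, 373&8&55&23, 67, 331&16\\
32&5, 17, 97, 193, 673&18&56&5, 17, 29, 113, 337&24\\
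33&23, 67, 199, 397, 991&20&57&229&13\\
34&103, 137, 409&16&58&59, 233, 349&23\\
35&11, 71, 211, 421&18&59&none&9\\
36&5, 7, 13, 19, 37, 73, 109, 433, 541, 757&29&&&\\
\hline
\end{tabular}
\caption{Upper bounds $U$ for $n\log A(n)$}
\label{tab:rest}
\end{table}

In every case $U<1.5\,n$, so $A(n)<\exp(1.5)<4.7$. Together with
Proposition~\ref{prop:big}, this proves Theorem~\ref{thm:main}.\qed

\section{A further result}

Proposition~\ref{prop:five} also gives an explicit form of~\eqref{eq:KoSh}.
For $n\ge60$, at most $5\tau(n)$ primes $p\nmid n$ have $w_n(p)>0$, and none
of them exceeds $6n+1$. The primes dividing $n$ contribute at most
$\log(2n^2)$ to the sum in Lemma~\ref{lem:local}. Hence
$$
A(n)\le(2n^2)^{1/n}(6n+1)^{5\tau(n)/n}\qquad(n\ge60).
$$
The corresponding bound in~\cite{BaSh} is $n^{3/n}(172n+1)^{172\tau(n)/n}$,
valid for $n\ge2000$.

\end{document}
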